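\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bbi}{{\bf i}}
\newcommand{\bbj}{{\bf j}}
\newcommand{\bbk}{{\bf k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
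\newtheorem{prop}[df]{Proposition}


\begin{document}

\title[Generic holonomy perturbations and the range of regularity]{Generic holonomy perturbations of tangles, and the range of regularity for their character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a tangle in a compact oriented 3-manifold, with components labelled by conjugacy classes in a compact connected Lie group. We show that after a generic small holonomy perturbation every stratum of the character variety is a manifold of explicitly given dimension, and immerses isotropically in a stratum of the character variety of the boundary.

Herald and Kirk proved that for traceless $SU(2)$ representations of a tangle in a homology ball the restriction map can be made a Lagrangian immersion which preserves stabilizers. We determine when this holds generically for all $SU(N)$ tangles with $n$ arcs in 3-manifolds with connected boundary of genus $g$. It does so exactly when $N=2$ and $g+2n\geq3$, when $N=3$ and $n\geq2$, and when $N=4$, $g=0$ and $n\geq2$. For $N\geq5$ there are tangles in homology balls for which every small perturbation fails.
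\end{abstract}

\maketitle

\section{Introduction}

By the work of Atiyah--Bott \cite{AB} and Goldman \cite{Go}, the character variety of a surface is symplectic, and a 3-manifold bounded by the surface is expected to provide a Lagrangian in it. To obtain one it is necessary to perturb, and reducible representations limit what a perturbation can accomplish. Herald and Kirk \cite[Theorem B]{HK} treated the traceless $SU(2)$ character variety of a tangle of $n\geq 2$ arcs in a homology ball. They found small holonomy perturbations for which it is a manifold away from finitely many cones on $\CC P^{n-2}$, and for which restriction to the boundary preserves stabilizers and is a Lagrangian immersion. In this article we prove a general position theorem with no hypothesis on the 3-manifold or the tangle, for every compact connected group. We then use it to find the range in which the conclusion of Herald and Kirk holds.

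\medskip

Let $G$ be a compact connected Lie group. A {\em labelled tangle} $(Y,L)$ is a compact connected oriented 3-manifold $Y$ with nonempty boundary, a compact properly embedded oriented 1-manifold $L$, and a conjugacy class of $G$ for each component of $L$. We allow $L$ to be empty or to have closed components. Write $R_\pi(Y,L)$ for the space of conjugacy classes of $\pi$-perturbed representations taking each meridian into its class, and $R(\partial Y,\partial L)$ for the corresponding space of the boundary.

Four objects are attached to a point $\rho\in R_\pi(Y,L)$: its stabilizer $H$, the stabilizer $K\supset H$ of its restriction to the boundary, the Zariski tangent space $P$ of $R(\partial Y,\partial L)$ at this restriction, and the kernel $V$ of the restriction map on Zariski tangent spaces. The group $K$ acts on $P$, and $H$ acts on $V$. Superscripts denote fixed subspaces. The {\em strata} of $R(\partial Y,\partial L)$ are the connected components of its orbit types. Those of $R_\pi(Y,L)$ are the components of the sets of points which have a given orbit type and lie over a given boundary stratum.

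In Section \ref{abundance} we construct finite-dimensional families of holonomy perturbations, called abundant. A property holds for {\em generic} $\pi$ if it holds for almost every small parameter in every abundant family. For $SU(2)$ there are abundant families consisting of the perturbations used in \cite{HK}.

\medskip

\noindent{\bf Theorem A. }{\em For every $G$ and every labelled tangle $(Y,L)$, a generic $\pi$ has the following properties.
\begin{enumerate}
\item Each stratum of the compact space $R_\pi(Y,L)$ is a smooth manifold of dimension
$$\dim P^K-\tfrac12\dim P^H.$$
\item Near any point of a stratum, the locus on which $\dim V$ is unchanged is a submanifold of the stratum, of codimension
$$\dim (\Sym^2V)^H+\tfrac12\dim\Hom_H(V,P).$$
\item Each stratum immerses isotropically in a stratum of $R(\partial Y,\partial L)$. The immersion is Lagrangian exactly when $P^H=P^K$.
\item The restriction map is injective outside a finite set. If two distinct points have the same image, then the branches through them are Lagrangian and transverse.
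\end{enumerate}}

\medskip

Suppose now that $\partial Y$ is connected. Call $\pi$ {\em regular} if $H=K$ and $V=0$ at every point. This is a strong form of the conclusion of \cite{HK}. Indeed, for regular $\pi$ the perturbed representations form a closed $G$-manifold, and the restriction map is locally the inclusion of the zero section
$$\Lambda/H\longrightarrow T^*\Lambda/\!/H$$
for a representation $\Lambda$ of $H$ (Proposition \ref{local}).

An element of $SU(N)$ will be called {\em traceless} if its first $N-1$ powers have trace zero. These elements form one conjugacy class, with eigenvalues the roots of $\lambda^N=(-1)^{N-1}$. Our second result concerns the condition
\begin{equation}\label{range}
(N=2,\ g+2n\geq3)\quad\text{or}\quad(N=3,\ n\geq2)\quad\text{or}\quad(N=4,\ g=0,\ n\geq2).
\end{equation}

\noindent{\bf Theorem B. }{\em Let $G=SU(N)$ with $N\geq2$, and consider tangles $(Y,L)$ with $n\geq0$ arcs for which $\partial Y$ is connected of genus $g\geq0$.
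\begin{enumerate}
\item If {\rm(\ref{range})} holds, then a generic perturbation is regular for every such tangle whose arcs are labelled by classes with distinct eigenvalues.
\item If {\rm(\ref{range})} fails, then there is such a tangle, with traceless labels, for which every abundant family contains nonempty open sets of non-regular perturbations arbitrarily near $0$.
\item If {\rm(\ref{range})} fails and we are not in the case $N=3$, $n=1$, $g\geq1$, then this tangle can be chosen so that every sufficiently small perturbation admits an irreducible representation which is reducible on the boundary. When $g=0$ and $N\geq3$, one can take $Y$ to be a $\ZZ$-homology ball.
\end{enumerate}}

\medskip

As in \cite{HK}, smallness refers to the perturbation function, the support being arbitrary but fixed. The examples in Theorem B have no closed components. So in the setting of \cite{HK}, namely $n\geq2$ arcs in a homology ball, small regular perturbations always exist if and only if $N\leq4$.

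The next statement extends Theorems B and C of \cite{HK} to arbitrary 3-manifolds with connected boundary. In it, $R^\natural_\pi$ is the variant obtained by adding an earring to an arc \cite{KM,HK}; see Section \ref{unitary}.

\medskip

\noindent{\bf Corollary C. }{\em Assume {\rm(\ref{range})}, that $n\geq1$, and that all labels are traceless. For generic $\pi$, the space $R^\natural_\pi(Y,L)$ is a closed manifold of dimension $(g-1)(N^2-1)+nN(N-1)$, Lagrangian immersed in the irreducible part of $R(\partial Y,\partial L)$.

If $N=2$, then for generic $\pi$ the irreducible and abelian parts of $R_\pi(Y,L)$ are manifolds of dimensions $3g+2n-3$ and $g$, Lagrangian immersed in the irreducible and abelian parts of $R(\partial Y,\partial L)$. Each abelian point has a neighborhood $\RR^g\times{\rm cone}(\CC P^{g+n-2})$ on which the restriction map is an embedding.}

\medskip

In the absence of a tangle, the group $SU(2)$ stands alone.

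\medskip

\noindent{\bf Theorem D. }{\em Let $G$ be simple and simply connected. Generic perturbations are regular for all $(Y,\emptyset)$ with connected boundary of genus $g$ if and only if $G=SU(2)$ and $g\geq3$.}

\medskip

We next describe the earlier work. For $G=SU(2)$ and $L=\emptyset$ the generic structure was found by Herald \cite[Theorem 15]{H1}, and the positive half of Theorem D is essentially his. Cazassus, Herald and Kirk \cite{CHK} showed for arbitrary tangles that the perturbed traceless $SU(2)$ restriction map is a Lagrangian immersion near those points which satisfy a regularity hypothesis. Daemi and Scaduto \cite{DaS} produce smooth immersed $SU(2)$ Lagrangians from tangles in general 3-manifolds when the boundary has no reducibles, and approximate Hamiltonian isotopies by holonomy perturbations. Transversality at reducibles in higher rank is due, for closed 3-manifolds, to Herald \cite{H2} and Bai--Zhang \cite{BZ}. This corresponds to the case $P=0$ of Theorem A.

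\medskip

The proofs are finite-dimensional. A Heegaard surface exhibits $R_\pi(Y,L)$ as the intersection of a smooth Lagrangian, coming from a handlebody, with a singular coisotropic set. We show that perturbations move both the points and the tangent planes of the Lagrangian freely, subject only to equivariance. An interpolation argument makes this hold on all strata at once, although the strata are not compact. Theorem A then follows from Sard's theorem, and the first part of Theorem B from a dimension count. The examples are built by Dehn surgery on knots in the kernel of a representation with rigid image.

Several ideas are borrowed. Abundance of first and second derivatives comes from \cite{H1,H2}, and the description of tangle varieties by symplectic reduction from \cite{HK,CHK}. Stratification by the representation type of a kernel is used in \cite{BZ}, where it is credited to Taubes and Wendl. Equivariant Hamiltonian perturbations along a Heegaard surface are used in \cite{Bai}.

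\section{Labelled manifolds and their perturbations}\label{setup}

Fix an invariant inner product on the Lie algebra $\fg$ of $G$. All dimensions are real. For a $G$-space $Q$, we write $Q_H$ for the set of points with stabilizer exactly $H$.

A {\em labelled manifold} is a compact connected oriented 3-manifold $X$ with boundary $F\neq\emptyset$, together with disjoint oriented circles $A_1,\dots,A_k\subset F$ and conjugacy classes $C_1,\dots,C_k$. Let $S=S_1\sqcup\dots\sqcup S_s$ be the complement in $F$ of open annuli about the $A_j$. Each boundary circle of $S$ takes the orientation and label of the parallel $A_j$. We write $\Hom_C$ for representations sending labelled circles into their classes, and set
$$R(S)=\prod_i\Hom_C(\pi_1S_i,G)/G.$$
The exterior of a labelled tangle, with one meridian for each component, is a labelled manifold. A closed component contributes an annulus to $S$ and a one-point factor to $R(S)$, so that $R(S)=R(\partial Y,\partial L)$.

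Choose a Heegaard splitting $X=U\cup_\Sigma X_0$. Here $U$ is a handlebody of genus $r$, and $X_0$ is obtained from $F\times[0,1]$ by attaching $l$ one-handles. Any given link in $X$ can be placed inside $U$ by a suitable choice of splitting. Write $U$ as the product of a planar surface and an interval, and let $a_1,\dots,a_r$ be free generators for the fundamental group of its top face. Put
$$\cM=\Hom(\pi_1\Sigma,G)\subset\Hom(\pi_1(\Sigma\setminus{\rm pt}),G)=G^{2r},\qquad Z=\Hom_C(\pi_1X_0,G).$$
Since $\pi_1\Sigma$ surjects onto $\pi_1X_0$ and $\pi_1U$, we have $Z\subset\cM$, and an embedding $\Psi_0$ of $G^r=\Hom(\pi_1U,G)$ in $\cM$.

\medskip

We use two kinds of holonomy perturbation. A {\em link perturbation} consists of $b$ disjoint orientation preserving embeddings of $S^1\times D^2$ in the interior of $U$, with longitudes $\lambda_i$ and meridians $\mu_i$, and a smooth function $h:G^b\to\RR$ which is a class function of each variable. Define $\nabla_ih\in\fg$ by
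$$\langle\nabla_ih(g_1,\dots,g_b),u\rangle=\tfrac{d}{d\epsilon}\big|_{\epsilon=0}\,h(g_1,\dots,e^{\epsilon u}g_i,\dots,g_b).$$
It is fixed by the centralizer of $g_i$. A {\em perturbed representation} is a representation $\rho$ of the complement of the solid tori with
\begin{equation}\label{pert}
\rho(\mu_i)=\exp\nabla_ih\big(\rho(\lambda_1),\dots,\rho(\lambda_b)\big),\qquad i=1,\dots,b.
\end{equation}
Such perturbations go back to \cite{Fl,Ta}; see also \cite{DaS}. Those of \cite{HK} are the case in which $G=SU(2)$ and $h$ is a sum of functions of one variable.

\begin{lem}\label{param}
If $h$ is $C^2$-small, each $x\in G^r$ determines a unique perturbed representation $\rho_x$ of $U$ with $\rho_x(a_i)=x_i$. The map $x\mapsto\rho_x$ is smooth and equivariant, and tends in $C^1$ to the unperturbed map as $h\to0$ in $C^2$. If $h$ is a polynomial depending linearly on a parameter $t$, the map is analytic in $(x,t)$.
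\end{lem}

\begin{proof}
Project the link to the planar surface. In the Wirtinger presentation of its complement, the generators are the $a_i$ and meridians $\mu_{ij}$, one for each arc of the $i$th component, with $\mu_{i0}=\mu_i$. The relations can be written as $\mu_{ij}=w_{ij}\mu_iw_{ij}^{-1}$ and $[\mu_i,\lambda_i]=1$, for words $w_{ij},\lambda_i$ with $w_{i0}=1$. The commutation relations follow from (\ref{pert}). So the tuple $y=(\rho(\mu_{ij}))$ is constrained only by the fixed point equation
$$y_{ij}=w_{ij}(x,y)\,\exp\nabla_ih\big(\lambda(x,y)\big)\,w_{ij}(x,y)^{-1}.$$
For small $h$ the right side is $C^1$-close to a constant. It is therefore a contraction in $y$ with image in a small ball. Uniqueness of the fixed point gives equivariance, and the implicit function theorem gives the remaining claims.
\end{proof}

Link perturbations will suffice for $SU(N)$. For general $G$ we also use {\em surface perturbations}. Recall from \cite{AMM} that $G^{2r}$ is a quasi-Hamiltonian $G$-space, with moment map the product of commutators. Its 2-form $\omega$ restricts at points of $\cM$ to the cup product on cocycles (compare \cite{GHJW}). An invariant function $h$ on $G^{2r}$ has a Hamiltonian vector field, whose contraction with $\omega$ is $dh$ and whose flow is equivariant and preserves $\omega$ and $\cM$ \cite[Proposition 4.6]{AMM}. The surface perturbation defined by $h$ moves $\Psi_0(G^r)$ by the time one flow. In gauge theory this is the effect of a holonomy perturbation whose loops lie in the level surfaces of a collar of $\Sigma$ \cite{DoS,Bai}, although our proofs do not use that interpretation.

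A small perturbation $\pi$ of either kind thus gives an equivariant embedding
$$\Psi_\pi:G^r\to\cM,\qquad\Psi_\pi(x)(a_i)=x_i,$$
which is $C^1$-close to $\Psi_0$. For a link perturbation it is $x\mapsto\rho_x|_\Sigma$. For a surface perturbation it is the moved embedding, reparameterized by its values on the $a_i$. Define
$$\widetilde R_\pi=\Psi_\pi^{-1}(Z),\qquad R_\pi=\widetilde R_\pi/G.$$
These spaces are compact. For link perturbations, van Kampen's theorem identifies $R_\pi$ with the space of conjugacy classes of labelled perturbed representations of $X$.

\section{Cohomology and strata}\label{strata}

Cohomology is taken with coefficients in $\fg$, twisted by the representation under discussion. A path of representations has as its velocity the cocycle $z(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$. We write $H^1_C$ for the classes which vanish on every labelled circle.

We first recall some facts about a connected labelled surface $S'$ of genus $g$ \cite{Go,GHJW,AMM}. The cup product $\omega$ is symplectic on $H^1_C(S')$. If $\sigma$ is a labelled representation and $\fm\subset\fg$ is a subspace preserved by $\sigma$, then Poincar\'e duality and the Euler characteristic give
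\begin{equation}\label{euler}
\dim H^1_C(S';\fm)=(2g-2)\dim\fm+\sum_{c\subset\partial S'}\dim(\fm/\fm^{\sigma(c)})+2\dim\fm^\sigma.
\end{equation}
Let $M(S')$ be the product of $G^{2g}$ and the labels of the boundary circles, and let $\Phi:M(S')\to G$ be the relator map. Then $\Hom_C(\pi_1S',G)=\Phi^{-1}(1)$. At a point with stabilizer $K$, the image of $d\Phi$ is $\fk^\perp$. The restriction of $\Phi$ to $M(S')_K$ therefore has constant rank $\dim(\fk^\perp)^K$. It follows that $\Phi^{-1}(1)_K$ is a manifold, with tangent space the $K$-invariant cocycles having class in $H^1_C(S')$. The union of its conjugates is a manifold as well, and its tangent space consists of the cocycles with class in $H^1_C(S')^K$. The corresponding strata of the quotient are symplectic manifolds with tangent spaces $H^1_C(S')^K$.

\medskip

Now take $\rho\in Z$. Let $H$ be its stabilizer, let $K_i$ be the stabilizer of its restriction to $S_i$, and put $K=\prod K_i$. After joining the $S_i$ to the base point, $H$ lies diagonally in $K$. Set
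$$E=H^1(\Sigma),\qquad W=H^1_C(X_0)\subset E,\qquad P=H^1_C(S).$$
Let $q:W\to P$ be the restriction map, which is $H$-equivariant, and put
$$I=\ker q,\qquad W_K=q^{-1}(P^K).$$
For a tangle, the annuli coming from closed components contribute nothing to $P$. Their stabilizers can thus be omitted from $K$, as they were in the introduction.

\begin{lem}\label{reduction}
The map $q$ is onto, $I$ is the symplectic orthogonal of $W$, and $\omega|_W=q^*\omega$. In particular $E\cong I\oplus I\oplus P$ as real representations of $H$.
\end{lem}

\begin{proof}
Orient $\Sigma$ as the boundary of $U$. By Poincar\'e duality the image of $H^1(X_0)$ in $H^1(\Sigma)\oplus H^1(F)$ is Lagrangian for the difference of the two forms. It injects in the first summand and surjects on the second. So $H^1(X_0)$ is coisotropic in $E$, with reduction $H^1(F)$. In turn, $H^1_C(F)$ is coisotropic in $H^1(F)$, and restriction to $S$ identifies its reduction with $P$ \cite[Section 3]{CHK}. Compose the two reductions.
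\end{proof}

For a stratum $\cS$ of $R(S)$, let $Z_{H,\cS}$ be the set of points of $Z_H$ which restrict into $\cS$.

\begin{lem}\label{Zstrata}
The set $Z_{H,\cS}$ is a submanifold of $\cM_H$, whose tangent space consists of the $H$-invariant cocycles with class in $W_K$. It submerses to $\cS$, and the spaces $I$ form a smooth subbundle of $E$ over it.
\end{lem}

\begin{proof}
Up to homotopy, $X_0$ is the union of $S$, $k$ annuli and $l$ arcs. Put a base point in each $S_i$. The labelled representations of the resulting fundamental groupoid form the space $Z\times G^{s-1}$. Such a representation consists of a point $\sigma\in\prod_i\Hom_C(\pi_1S_i,G)$, an element of $G$ for each arc, and, for each annulus, an element $d_j$ which conjugates the value of $\sigma$ at one end to its value at the other. The map
$$G\times C_j\to C_j\times C_j,\qquad(d,c)\mapsto(c,dcd^{-1})$$
is a smooth fiber bundle. Hence $Z\times G^{s-1}\to\prod_i\Hom_C(\pi_1S_i,G)$ is pulled back from a smooth fiber bundle, with fiber of dimension
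\begin{equation}\label{fiber}
(k+l)\dim G-\sum_j\dim C_j.
\end{equation}
The representations $\sigma$ lying over $\cS$ form a manifold, with tangent space the cocycles having class in $P^K$. So the preimage of $\cS$ in $Z$ is a $G$-manifold, with tangent space the cocycles having class in $W_K$. Those with class in $I$ form the kernel of its submersion to $\cS$. Finally, $Z_{H,\cS}$ is open in the $H$-fixed set of this manifold, and $q$ maps $W_K^H$ onto $P^K$.
\end{proof}

Here, as usual for fixed sets, different components of a manifold may have different dimensions.

\section{Perturbations in a handlebody}\label{variation}

\begin{prop}\label{hamiltonian}
For every small perturbation, $\Psi_\pi^*\omega=0$. Suppose that $h_t$ depends linearly on $t$ in a finite-dimensional vector space $\cT$, and write $\Psi_t$ for the embedding it defines. Then there are invariant functions $f_{v,t}$ on $G^r$, linear in $v\in\cT$ and smooth in $(x,t)$, such that
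\begin{equation}\label{ham}
\omega\big(\partial_v\Psi_t,\,d\Psi_t(\xi)\big)=df_{v,t}(\xi)\qquad\text{for all }\xi\in T_xG^r.
\end{equation}
Up to a fixed sign, $f_{v,0}(x)$ is the value of $h_v$ on the unperturbed representation $x$.
\end{prop}

\begin{proof}
Consider first a link perturbation. Let $z,z'$ be the velocities at $\rho$ of two paths of perturbed representations of $U$, along which the function $h$ has velocities $\dot h,\dot h'$. By Stokes' theorem, $\omega(z,z')$ is, up to a fixed sign, the sum of the cup products of $z$ and $z'$ over the boundaries of the solid tori.

Let $\fg_i$ be the fixed space of $\Ad\rho(\lambda_i)$ and let $\theta_i=\nabla_ih$. Then $\ad\theta_i$ vanishes on $\fg_i$, so its image is orthogonal to $\fg_i$. On the $i$th torus the local system $\fg_i$ is trivial and $\fg_i^\perp$ is acyclic. Writing $u_i$ and $y_i$ for the projections to $\fg_i$ of $z(\lambda_i)$ and $z(\mu_i)$, we obtain
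$$\pm\omega(z,z')=\sum_i\big(\langle y_i,u_i'\rangle-\langle y'_i,u_i\rangle\big).$$
By (\ref{pert}), $z(\mu_i)-\dot\theta_i$ lies in the image of $\ad\theta_i$, so $y_i$ is the projection of $\dot\theta_i$. The vector $z(\lambda_j)-u_j$ is an infinitesimal conjugation of $\rho(\lambda_j)$. It does not change $\theta_i$ if $i\neq j$, and it changes $\theta_j$ by an element of the image of $\ad\theta_j$. Regarding $u=(u_i)$ and $u'=(u_i')$ as right-invariant vector fields on $G^b$, we conclude that
$$\sum_i\langle y_i,u_i'\rangle=u(u'h)+u'\dot h.$$
Now $u(u'h)-u'(uh)=\pm\sum_i\langle\theta_i,[u_i,u_i']\rangle=0$. Therefore $\pm\omega(z,z')=u'\dot h-u\dot h'$. This proves the claims, with $f_{v,t}(x)=\pm h_v(\rho_{x,t}(\lambda_1),\dots,\rho_{x,t}(\lambda_b))$.

For a surface perturbation, let $\phi_t^\epsilon$ be the flow of $h_t$. It preserves $\omega$, and $\Psi_0^*\omega=0$, so the first claim holds. The formula for the variation of a flow gives (\ref{ham}) for the embeddings $\phi^1_t\circ\Psi_0$, with the functions $\int_0^1h_v\circ\phi_t^\epsilon\circ\Psi_0\,d\epsilon$. Reparameterizing adds to $\partial_v\Psi_t$ a vector tangent to the isotropic image, and this does not affect the left side of (\ref{ham}).
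\end{proof}

For $x\in G^r$, let $\ell\subset E$ be the space of classes of cocycles in the image of $d\Psi_\pi$. The points $x$ and $\Psi_\pi(x)$ have the same stabilizer $H$, and $d\Psi_\pi$ identifies the normal space to the orbit of $x$ with $\ell$. Thus $\dim\ell=(r-1)\dim G+\dim H=\frac12\dim E$, and $\ell$ is an $H$-invariant Lagrangian. When $x\in\widetilde R_\pi$, the Zariski tangent space of $R_\pi$ is by definition $\ell\cap W$. For the trivial perturbation this is $H^1_C(X)$. We put
$$V=\ell\cap I,\qquad\Lambda=q(\ell\cap W).$$
By Lemma \ref{reduction}, $\Lambda$ is a Lagrangian subspace of $P$.

\section{Abundant families}\label{abundance}

Let $p:G^r\to\RR^d$ be a map whose components generate the algebra of invariant polynomial functions. It separates orbits. Let $\cP$ be the space of polynomials of degree at most three on $\RR^d$.

\begin{df}
A family of link or surface perturbations, given by polynomial functions $h_t$ depending linearly on $t\in\cT$, is {\em abundant} if, for some such $p$, every function $\varphi\circ p$ with $\varphi\in\cP$ has the form $f_{v,0}$.
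\end{df}

For an abundant family, $\Psi_t(x)$ is analytic in $(x,t)$. This follows from Lemma \ref{param}, or from the analyticity of the flow of an analytic vector field.

\begin{prop}
Abundant families exist. For $G=SU(N)$ they can be chosen to consist of link perturbations. For $G=SU(2)$ they can be chosen so that {\rm(\ref{pert})} reads $\rho(\mu_i)=e^{t_i\sin(\alpha)Q}$, where $\rho(\lambda_i)=e^{\alpha Q}$ with $Q$ a unit imaginary quaternion.
\end{prop}

\begin{proof}
In general, take $\cT=\cP$ and the surface perturbations $\varphi\circ p(\rho(a_1),\dots,\rho(a_r))$.

For $SU(N)$, the invariant polynomials are generated by the real and imaginary parts of the traces of finitely many words \cite{Pr}. Take these as the components of $p$, represent the words by the components of a link in $U$, and let $h$ range over polynomials of degree at most three in the real and imaginary parts of the traces.

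For $SU(2)$, the identity $\tr(x)\tr(y)=\tr(xy)+\tr(xy^{-1})$ puts all the functions $\varphi\circ p$ in the linear span of the traces of finitely many words. Represent these words by a link and take $h_t=-\frac12\sum t_i\tr g_i$, with the inner product for which $\bbi,\bbj,\bbk$ are orthonormal.
\end{proof}

Fix an abundant family. The point of the next lemma is that a single ball of parameters serves for all points of $G^r$.

\begin{lem}\label{interp}
There is an open ball $B\subset\cT$ about $0$ with the following property. Let $t\in B$ and let $f$ be a smooth invariant function on $G^r$. Given one point of $G^r$, some $f_{v,t}$ has the same 2-jet as $f$ there. Given two points, some $f_{v,t}$ has the same 1-jet as $f$ at both.
\end{lem}

\begin{proof}
By Schwarz's theorem \cite{Sc}, a smooth invariant function on a representation of $G$ is a smooth function of the generating invariant polynomials. Since $G^r$ is a compact invariant submanifold of a representation, extension and averaging give the same statement for $G^r$ and for $G^r\times\cT$.

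Choose a linear map $\varphi\mapsto v(\varphi)$ with $f_{v(\varphi),0}=\varphi\circ p$. Applying Schwarz's theorem to a basis of $\cP$, write $f_{v(\varphi),t}=\varphi_t\circ p$ for small $t$, where $\varphi_t(y)$ is smooth in $(y,t)$ and linear in $\varphi$. After replacing $\varphi_t$ by $\varphi_t-\varphi_0+\varphi$, we have $\varphi_0=\varphi$.

Let $O\subset\RR^d$ be a closed ball containing $p(G^r)$. For nodes $y_0,\dots,y_3\in O$, the Kergin interpolant \cite{Ke,Mi} of a function $\psi$ is
$$\kappa\psi(y)=\sum_{j=0}^3\int_{\Delta^j}D^j\psi(c_0y_0+\dots+c_jy_j)(y-y_0,\dots,y-y_{j-1})\,dc,$$
where the standard simplex $\Delta^j$ has volume $1/j!$. The operator $\kappa$ is a projection onto $\cP$, and $\kappa\psi$ has the same $(m-1)$-jet as $\psi$ at a node repeated $m$ times. The formula bounds its norm on $C^3(O)$ independently of the nodes. So there is a ball $B$ such that the endomorphism $\varphi\mapsto\kappa\varphi_t$ of $\cP$ is invertible for all $t\in B$ and all nodes.

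Write $f=\psi\circ p$ and solve $\kappa\varphi_t=\kappa\psi$ for $\varphi$. Take as nodes the image under $p$ of the one point, repeated four times, or the images of the two points, each repeated twice. Then $v=v(\varphi)$ is as required.
\end{proof}

Over $\cM_H$ the spaces $E$ form a symplectic vector bundle with an action of $H$. Let $\cL_H\to\cM_H$ be the bundle of $H$-invariant Lagrangian subspaces. The tangent space to its fiber at $\ell$ is the space of invariant symmetric bilinear forms on $\ell$.

\begin{prop}\label{submersion}
The map
$$\Theta:(G^r)_H\times B\to\cL_H,\qquad\Theta(x,t)=(\Psi_t(x),\ell)$$
is a submersion. So is the map $(x,x',t)\mapsto(\Psi_t(x),\Psi_t(x'))\in\cM_H\times\cM_{H'}$, defined for $x\in(G^r)_H$ and $x'\in(G^r)_{H'}$ in distinct orbits.
\end{prop}

\begin{proof}
By the slice theorem, any invariant linear form and any invariant quadratic form on $\ell$ are the first and second order terms, on a slice at $x$, of a smooth invariant function supported near the orbit of $x$.

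The tangent space of $\cM_H$ consists of the invariant cocycles. Varying $x$ produces all those with class in $\ell^H$. The form $\omega$ identifies $E^H/\ell^H$ with $(\ell^*)^H$, and by (\ref{ham}) the class of $\partial_v\Psi_t(x)$ corresponds to $df_{v,t}$. Lemma \ref{interp} allows us to prescribe this differential, and to do so independently at two distinct orbits. This proves the second claim, and shows that $\Theta$ is a submersion after projection to $\cM_H$.

It remains to produce the vertical vectors. Given an invariant symmetric form $Q$ on $\ell$, choose $v$ so that $f_{v,t}$ has a critical point at $x$ with Hessian $Q$. Let $\eta=\partial_v\Psi_t$. By (\ref{ham}), $\eta(x)$ lies in the image of $d\Psi_t$. Since $\Psi_t(x)(a_i)=x_i$ for all $t$, the cocycle $\eta(x)$ vanishes on the $a_i$, and so $\eta(x)=0$. Thus $\partial_v\Theta$ is vertical, and it is the form
$$(\xi,\xi')\mapsto\omega\big(\partial_v\,d\Psi_t(\xi),\,d\Psi_t(\xi')\big)=\omega\big(\partial_\xi\eta,\,d\Psi_t(\xi')\big).$$
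Differentiating (\ref{ham}) at the zero $x$ of $\eta$ shows that this form is $Q$.
\end{proof}

\section{General position}\label{main}

\begin{thm}\label{general}
For every labelled manifold and every abundant family, the conclusions of Theorem A hold for $R_{\pi_t}\to R(S)$, for almost every $t\in B$.
\end{thm}

\begin{proof}
We will require transversality to a countable list of submanifolds, indexed by conjugacy classes of stabilizers, strata of $R(S)$ and isomorphism classes of representations. By Proposition \ref{submersion} and Sard's theorem, almost every $t$ meets all these requirements.

\medskip
\noindent{\bf The strata.} Require $\Psi_t:(G^r)_H\to\cM_H$ to be transverse to $Z_{H,\cS}$. The preimage is a manifold on which $N_G(H)/H$ acts freely, and the components of the quotient are strata of $R_{\pi_t}$. By Lemma \ref{Zstrata} their tangent spaces are $(\ell\cap W_K)^H$. By transversality and Lemma \ref{reduction}, these have dimension
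\begin{equation}\label{dimension}
\dim W_K^H-\tfrac12\dim E^H=\dim P^K-\tfrac12\dim P^H.
\end{equation}

\medskip
\noindent{\bf The kernels.} For a representation $V$ of $H$, consider
$$\cD_V=\{(\rho,\ell)\in\cL_H\mid\rho\in Z_{H,\cS},\ \ell\cap I\cong V\}.$$
A point of $\cD_V$ over $\rho$ is given by an invariant subspace $V'\subset I$ isomorphic to $V$, and an invariant Lagrangian $\ell/V'$ in $(V')^\omega/V'$ which meets $I/V'$ in zero. These data form a manifold. Its map to $\cL_H$ is an embedding, because the equation $V'=\ell\cap I$ recovers $V'$ continuously, and also recovers its first order variation. Over each $\rho$ the dimension is
$$\dim\Hom_H(V,I/V)+\dim\Sym^2(\ell/V)^H.$$
The fiber of $\cL_H$ has dimension
$$\dim(\Sym^2V)^H+\dim\Hom_H(V,\ell/V)+\dim\Sym^2(\ell/V)^H.$$
Since $\ell\oplus\ell\cong E\cong I\oplus I\oplus P$, the difference of these two numbers is
$$c(V)=\dim(\Sym^2V)^H+\tfrac12\dim\Hom_H(V,P).$$
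Require $\Theta(\cdot,t)$ to be transverse to each $\cD_V$. At nearby points of a stratum the kernel is isomorphic to a subrepresentation of $V$, so it has the same dimension as $V$ only when it is isomorphic to $V$. This proves the second assertion. In particular, at every point of $R_{\pi_t}$,
\begin{equation}\label{inequality}
0\leq c(V)\leq\dim P^K-\tfrac12\dim P^H.
\end{equation}

\medskip
\noindent{\bf The immersion.} The differential of the restriction map on a stratum is $q:(\ell\cap W_K)^H\to P^K$. Its image is isotropic and its kernel is $V^H$. If $V^H\neq0$, then $c(V)\geq1+\frac12\dim P^H$. This contradicts (\ref{inequality}), because $P^K\subset P^H$. So the stratum is immersed. By (\ref{dimension}), its dimension is at most $\frac12\dim\cS=\frac12\dim P^K$, with equality exactly when $P^H=P^K$.

\medskip
\noindent{\bf The double points.} By Lemma \ref{Zstrata}, the fiber product $Z_{H,\cS}\times_\cS Z_{H',\cS}$ is a submanifold of $\cM_H\times\cM_{H'}$. Require the second map of Proposition \ref{submersion}, with $t$ fixed, to be transverse to it. Then the branches through two distinct points with the same image are transverse in $\cS$. By the dimension bound just proved, both are Lagrangian, and there are only countably many such pairs.

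The pairs in $\widetilde R_{\pi_t}\times\widetilde R_{\pi_t}$ with the same image in $R(S)$ form a compact analytic set, since invariant polynomials separate orbits. Apply $p\times p$ and remove the diagonal. The result is a bounded subanalytic set, so it has finitely many components \cite{BM}. Being countable, it is finite.
\end{proof}

\section{The structure near the singular points}

Call $S_i$ {\em rigid} if it is planar and at most two of its boundary circles have non-central labels. Then $H^1_C(S_i)=0$, and $\Hom_C(\pi_1S_i,G)$ is empty or a single orbit. In the latter case its dimension is half the sum of the dimensions of the labels. In this section and the next we assume that $S_i$ is rigid for all $i>1$, and that $S_1$ has genus $g$. This holds for a tangle with $\partial Y$ connected. We write $K$ for $K_1$, and call $\pi$ regular if $H=K$ and $V=0$ everywhere.

Put $M=M(S_1)$. A neighborhood of $\Phi^{-1}(1)$ in $M$ is a Hamiltonian $G$-manifold, the {\em extended moduli space} \cite{GHJW,AMM}. The zero level of its moment map is $\Phi^{-1}(1)$, and its symplectic form restricts to the cup product on $\ker d\Phi$ there.

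\begin{prop}\label{local}
If $\pi$ is regular, then $\widetilde R_\pi$ is a closed manifold, and restriction to $S_1$ is an equivariant Lagrangian immersion of $\widetilde R_\pi$ in the extended moduli space, which preserves stabilizers. Near each point, $R_\pi\to R(S)$ is isomorphic to the inclusion $\Lambda/H\to T^*\Lambda/\!/H$ near the origin.
\end{prop}

\begin{proof}
Remove from $X_0$ a vertical arc joining $S_1$ to $\Sigma$, and let $Z'\subset G^{2r}$ be the space of labelled representations of the complement. Then $Z=Z'\cap\cM$, so $\widetilde R_\pi=\Psi_\pi^{-1}(Z')$. The proof of Lemma \ref{Zstrata} exhibits $Z'\times G^{s-1}$ as a bundle over the manifold $M\times\prod_{i>1}\Hom_C(\pi_1S_i,G)$, with fiber dimension (\ref{fiber}). Each $C_j$ labels two boundary circles of $S$, so
$$\sum_j\dim C_j=\tfrac12\dim M-g\dim G+\sum_{i>1}\dim\Hom_C(\pi_1S_i,G).$$
The surface $\Sigma$ is built from the $S_i$ by adding $k+l$ tubes, so $r=g+k+l-s+1$. Hence $Z'$ is a manifold of dimension $r\dim G+\frac12\dim M$.

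A vector tangent to both $Z'$ and $\Psi_\pi(G^r)$ is a cocycle with class in $\ell\cap W$. Since $V=0$ and $H=K$, the space of such cocycles has dimension
$$\dim G/H+\tfrac12\dim P=\tfrac12\dim M,$$
by (\ref{euler}). So $\Psi_\pi$ is transverse to $Z'$ in $G^{2r}$, and $\widetilde R_\pi$ is a closed manifold of dimension $\frac12\dim M$ whose slice representations are $\ell\cap W\cong\Lambda$.

If a tangent cocycle vanishes on $\pi_1S_1$, its class lies in $V=0$. It is then the coboundary of an element of $\fk$, and it vanishes because $K=H$. Thus $\widetilde R_\pi\to M$ is an immersion. It is isotropic by Lemma \ref{reduction}, and hence Lagrangian.

Since $H=K$, the map is injective on each orbit, and therefore embeds an invariant neighborhood $G\times_H\Lambda$ of the orbit. The equivariant Weinstein neighborhood theorem identifies this embedding, near the orbit, with the zero section of $T^*(G\times_H\Lambda)$. The moment maps agree, since both vanish on the zero section. Reduction by $G$ gives the stated model.
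\end{proof}

\section{Regularity for $SU(N)$, with or without an earring}\label{unitary}

Let $G=SU(N)$, and suppose that $S_1$ has $2n$ boundary circles, each labelled by a class with distinct eigenvalues. Put $e=g+n-1$.

Let $\sigma=\sigma_1\oplus\dots\oplus\sigma_m$ be a labelled representation of $S_1$ whose summands are irreducible and pairwise non-isomorphic, of ranks $N_1,\dots,N_m$. If $n\geq1$ every labelled representation has this form. The group $K$ consists of block scalar matrices, $\fg^K$ is the block diagonal subalgebra, and
$$P=P^K\oplus\bigoplus_{a<b}P_{ab},\qquad P_{ab}=H^1_C\big(S_1;\Hom(\sigma_a,\sigma_b)\big).$$
The space $P_{ab}$ is a sum of copies of a nontrivial two-dimensional real representation of $K$, of complex type. Formula (\ref{euler}) gives
$$\tfrac12\dim P^K=e\Big(\sum N_a^2-N\Big)+g(N-1)-(N-m),\qquad\tfrac12\dim P_{ab}=2eN_aN_b.$$
For $m\geq2$ define
$$\Delta(N_1,\dots,N_m)=\tfrac12\dim P^K-\tfrac12\min_{a<b}\dim P_{ab}.$$
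Its values for $N\leq4$ are as follows.
$$\begin{array}{c|c|c|c|c|c|c}
(1,1)&(2,1)&(1,1,1)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
2-g-2n&1-2n&2-2n&3g-2&2-g-4n&3g-1&2+g-2n
\end{array}$$
For later use we also record that
\begin{equation}\label{hook}
\Delta(N-1,1)=e(N-1)(N-4)+g(N-1)-(N-2).
\end{equation}

\begin{thm}\label{positive}
If {\rm(\ref{range})} holds, then a generic perturbation is regular.
\end{thm}

\begin{proof}
Take $\pi$ as in Theorem \ref{general}. Let $\rho\in R_\pi$, and let $\sigma$ be its restriction to $S_1$. We know that $V^H=0$. If $\sigma$ is irreducible, then $H=K$ is the center and $V=V^H=0$.

Suppose that $\sigma$ has $m\geq2$ pairwise non-isomorphic summands. The table shows that $\Delta<0$ under (\ref{range}). The commutant of $\rho$ is a subalgebra of the commutant $\CC^m$ of $\sigma$. If $H\neq K$ it is a proper subalgebra, so two summands $\sigma_a,\sigma_b$ lie in one irreducible summand of $\rho$. Then $P^H\supset P^K\oplus P_{ab}$, and the right side of (\ref{inequality}) is at most $\Delta$. This is impossible, so $H=K$.

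Every irreducible constituent of $V$ occurs in $\fg$, since $V$ is a subquotient of $\fg^{2r}$, and none is trivial. If $V\neq0$, it follows that $c(V)\geq1+\frac12\dim P_{ab}$ for some $a<b$. Then (\ref{inequality}) gives $\Delta\geq1$, which is again impossible.

The remaining case is that $N=2$, $n=0$, $g\geq3$ and $\sigma$ is central. Here $K=G$, $P=\fg^{2g}$ and $P^K=0$. So (\ref{inequality}) forces $V=0$ and $P^H=0$. Of the possible stabilizers $\{\pm1\}$, $U(1)$ and $SU(2)$, only the last has $P^H=0$.
\end{proof}

This proves the first part of Theorem B.

\medskip

To add an earring to a traceless tangle, take a small meridian circle of one arc and join it to that arc by a radial segment. The result is a graph with two trivalent vertices. Its exterior becomes a labelled manifold if we label the meridian of the segment by the central element $\zeta=e^{2\pi i/N}$, and the meridian of every other edge by the traceless class. We denote its perturbed character variety by $R^\natural_\pi(Y,L)$. For $N=2$ this is the space considered in \cite{HK}.

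\begin{proof}[Proof of Corollary C]
Each vertex contributes to $S$ a pair of pants with one central label, and this is rigid. So Theorem \ref{positive} applies. The meridian and longitude of the earring are sent to matrices with commutator $\zeta^{\pm1}$. Taking determinants on an invariant subspace shows that every representation is irreducible. The first claim now follows from Proposition \ref{local} and (\ref{euler}).

The second claim follows from the same two results. At an abelian point $\Lambda=\RR^g\oplus\CC^{g+n-1}$, and $U(1)$ acts trivially on the first summand and with weight two on the second.
\end{proof}

\section{Failure of regularity}\label{failure}

We begin with some linear algebra.

\begin{lem}\label{rank}
Let $\ell$ be a Lagrangian subspace of a symplectic vector space $E$, and let $J$ be a subspace with $\dim J\geq\frac12\dim E$ and $\ell+J\neq E$. Then $\ell\cap J$ and $\ell\cap J^\omega$ are nonzero. If $\tau:E\to E$ is linear and $\omega(\tau z,z')\neq0$ for some $z\in\ell\cap J$ and $z'\in\ell\cap J^\omega$, then
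$$\dim\big((1+j\tau)\ell+J\big)>\dim(\ell+J)$$
for all but finitely many $j\in\RR$.
\end{lem}

\begin{proof}
The first claim follows by counting dimensions, since $\ell\cap J^\omega=(\ell+J)^\omega$. Consider the map $\ell\to E/J$ induced by $1+j\tau$. At $j=0$ its kernel contains $z$, and its image does not contain the class of $\tau z$. So the rank increases for small $j\neq0$. A minor which detects this increase is a nonzero polynomial in $j$.
\end{proof}

Applying the lemma repeatedly with transvections $\tau=\omega(u,\cdot)u$, we see that the Lagrangians transverse to $J$ are dense. This yields a converse to the dimension count of Theorem A.

\begin{prop}\label{persist}
Suppose that an unperturbed labelled representation $\rho$ of $X$, with stabilizer $H$ and boundary stratum $\cS$, satisfies $\dim P^K\geq\frac12\dim P^H$. Then in every abundant family there are nonempty open sets of parameters, arbitrarily near $0$, for which $R_{\pi_t}$ has a point with stabilizer $H$ lying over $\cS$.
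\end{prop}

\begin{proof}
By (\ref{dimension}), $\dim W_K^H\geq\frac12\dim E^H$. So there are invariant Lagrangians $\ell'$ arbitrarily near $\ell$ with $(\ell')^H+W_K^H=E^H$. The submersion $\Theta$ is an open map, so $(\rho,\ell')=\Theta(x',t')$ for some $t'$ near $0$. Then $\Psi_{t'}:(G^r)_H\to\cM_H$ meets $Z_{H,\cS}$ transversely at $x'$, and the intersection persists for $t$ near $t'$.
\end{proof}

To obtain examples which resist all small perturbations, we will make the intersection transverse by changing the 3-manifold. This requires a suitable subgroup of $SU(N)$. Identify the unit quaternions with the block $SU(2)\subset SU(N)$ on the first two coordinates, with $\bbi$ diagonal. Let $\Gamma_0$ be the finite group of monomial matrices in $SU(N)$ whose nonzero entries are $8N$th roots of unity. It contains $\bbi$, $\bbj$ and a traceless diagonal matrix $D$. Let $\Gamma$ be generated by $\Gamma_0$ and
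$$\beta=\tfrac12(1+\bbi+\bbj+\bbk).$$
Note that $\beta^6=1$, and that conjugation by $\beta$ sends $\bbi\mapsto\bbj\mapsto\bbk\mapsto\bbi$.

\begin{lem}\label{rigid}
The centralizer of $\Gamma$ is the center of $SU(N)$, the operators $\Ad\gamma$ with $\gamma\in\Gamma$ span $\operatorname{End}(\fg)$, and $H^1(\Gamma;\fg)=0$. If $N\geq3$, then $\Gamma$ is perfect.
\end{lem}

\begin{proof}
The group $\Gamma_0$ is irreducible on $\CC^N$, which gives the first claim. Its diagonal subgroup acts on the root spaces of $\fg\otimes\CC$ by distinct nontrivial characters, and $\Gamma_0$ permutes these spaces transitively. So the diagonal and off-diagonal parts of $\fg\otimes\CC$ are irreducible and non-isomorphic under $\Gamma_0$. Neither is preserved by $\beta$, and Burnside's theorem gives the second claim.

A cocycle $z$ on $\Gamma$ may be assumed to vanish on the finite group $\Gamma_0$. The relations $\beta\bbi=\bbj\beta$ and $\beta\bbk=\bbi\beta$ then show that $z(\beta)$ commutes with $\bbi$ and $\bbj$. It is therefore block diagonal with scalar first block, and commutes with $\beta$. Hence $6z(\beta)=z(\beta^6)=0$, and $z=0$.

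Let $N\geq3$. The diagonal subgroup of $\Gamma_0$ is generated by the matrices $\delta_{ab}(\lambda)$ with entries $\lambda,\lambda^{-1}$ in positions $a,b$. For fixed $\lambda$ these are conjugate in $\Gamma_0$, and $\delta_{12}\delta_{23}=\delta_{13}$. So they vanish in the abelianization of $\Gamma$. The same is then true of $\bbj=\beta\bbi\beta^{-1}$, and hence of all of $\Gamma_0$. Finally $\beta=\delta\cdot\beta\delta\beta^{-1}$, where $\delta=e^{\pi\bbi/4}\in\Gamma_0$.
\end{proof}

Let $(Y_0,L_0)$ be a handlebody of genus $g$ with $n$ trivial arcs and traceless labels. Its exterior has free fundamental group on $g+n$ generators, $n$ of which are the meridians, and $\pi_1S_1$ surjects onto this group.

\begin{prop}\label{surgery}
Let $\sigma$ be a reducible traceless representation of $(Y_0,L_0)$ with image in $\Gamma$, and suppose that $\dim P^K\geq\frac12\dim P$. Then there is a tangle $(Y,L)$, with the same boundary and no closed components, such that for every sufficiently small perturbation $R_\pi(Y,L)$ contains an irreducible point with reducible restriction. If $g=0$ and $N\geq3$, then $Y$ can be taken to be a homology ball.
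\end{prop}

\begin{proof}
Take the connected sum of $Y_0$ with enough copies of $S^1\times S^2$ that $\sigma$ extends to a surjection $\rho:\pi_1X\to\Gamma$, where $X$ is the tangle exterior. We will perform Dehn surgeries on knots representing elements of $\ker\rho$. After any such surgery $\rho$ extends over the new manifold, with the same image and the same restriction to the boundary.

If $g=0$ and $N\geq3$, then $\ker\rho$ surjects onto $H_1(X;\ZZ)$, because $\Gamma$ is perfect. In this case we first choose knots in $\ker\rho$ which represent a basis of the free abelian group $H_1(Y;\ZZ)$. Their meridians are null-homologous in the complement, and so integral surgery on them makes $Y$ a homology ball.

The stabilizer $H$ of $\rho$ is the center, which acts trivially on $E$. For any Heegaard splitting, put $J=W_K$. Then $\dim J\geq\frac12\dim E$ by (\ref{dimension}). By Lemma \ref{reduction}, the spaces
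$$\ell\cap J=\{z\in H^1_C(X)\mid qz\in P^K\},\qquad\ell\cap J^\omega=\{z\in H^1_C(X)\mid qz\in(P^K)^\omega\}$$
do not depend on the splitting. If the second space is zero, then for every splitting $\Psi_0$ meets $Z_{H,\cS}$ transversely at $\rho$. This intersection persists under every $C^1$-small equivariant deformation of $\Psi_0$, which proves the proposition. It therefore suffices to lower the dimension of $\ell\cap J^\omega$ whenever it is positive.

By Lemma \ref{rank}, we can choose cocycles $z,z'$ representing nonzero classes in $\ell\cap J$ and $\ell\cap J^\omega$. Their restrictions to $\ker\rho$ are equivariant homomorphisms to $\fg$. Neither restriction is zero, since $H^1(\Gamma;\fg)=0$. We claim that
\begin{equation}\label{pairing}
\langle z(c),z'(c)\rangle\neq0\quad\text{for some }c\in\ker\rho.
\end{equation}
Suppose not. A group is not the union of two proper subgroups, so there is $w\in\ker\rho$ for which $u=z(w)$ and $u'=z'(w)$ are both nonzero. Taking $c=w\gamma w\gamma^{-1}$ gives $\langle Tu,u'\rangle+\langle u,Tu'\rangle=0$ for $T=\Ad\rho(\gamma)$. By Lemma \ref{rigid} this holds for every $T\in\operatorname{End}(\fg)$. But some symmetric bilinear form is nonzero on $(u,u')$, and the claim follows.

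Represent $c$ by a knot in $X$. Choose a splitting in which $U$ is a tubular neighborhood of $c$ with one-handles attached, and push $c$ into $\Sigma$. This can be done along any framing, and if $Y$ is a homology ball we use the Seifert framing. Since $\rho(c)=1$, the Dehn twist about $c$ fixes $\rho|_\Sigma$. Its $j$th power acts on $E$ as $1+j\tau$, where $\tau y$ is Poincar\'e dual, up to sign, to the twisted cycle $c\otimes y(c)$. Hence
$$\omega(\tau z,z')=\pm\langle z(c),z'(c)\rangle\neq0.$$
Regluing $U$ by this power of the twist leaves $J$ unchanged and replaces $\ell$ by $(1+j\tau)\ell$. By Lemma \ref{rank}, a suitable integer $j$ lowers $\dim(\ell\cap J^\omega)$. The regluing is $\pm1/j$ surgery on $c$, so a homology ball remains a homology ball.
\end{proof}

\begin{proof}[Proof of the second and third parts of Theorem B]
Assume that (\ref{range}) fails.

\medskip
\noindent{\bf Case 1.} {\em Suppose that $g+n\leq1$.} Let $\sigma$ send the generator, if there is one, to $D$. Then $P=P^K$, and Proposition \ref{surgery} applies.

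\medskip
\noindent{\bf Case 2.} {\em Suppose that $g+n\geq2$ and $(N,n)\neq(3,1)$.} For $1\leq j\leq N-2$, let $\beta_j$ be a $\Gamma_0$-conjugate of $\beta$ which acts on the coordinates $j,j+1$. All four entries of its block are nonzero. The matrix $u=\beta_1\cdots\beta_{N-2}$ thus preserves $\CC^{N-1}$, and its $(N-1)$st column has nonzero entries in each of the first $N-1$ rows. (For $N=2$ take $u=1$.)

Let $\sigma$ send one free generator to $uDu^{-1}$ and the others to $D$. An invariant subspace of $\CC^{N-1}$ and its orthogonal complement are coordinate subspaces, because $D$ has distinct eigenvalues. One of them contains the $(N-1)$st column of $u$, which spans an eigenspace of $uDu^{-1}$. So $\sigma$ is irreducible on $\CC^{N-1}$, and has two non-isomorphic summands of ranks $N-1$ and $1$. Consequently
$$\dim P^K-\tfrac12\dim P=\Delta(N-1,1).$$
We evaluate this by (\ref{hook}). If $N=2$, then $(g,n)=(2,0)$ and $\Delta=0$. If $N=3$, then $n=0$ and $\Delta=1$. If $N=4$, then $g\geq1$ and $\Delta=3g-2>0$. If $N\geq5$, then $\Delta\geq1$ because $e\geq1$. In every case Proposition \ref{surgery} applies.

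\medskip
\noindent{\bf Case 3.} {\em Suppose that $N=3$, $n=1$ and $g\geq1$.} Take $Y=Y_0\,\#\,(S^1\times S^2)$. Send the generators coming from $(Y_0,L_0)$ to $D$, and the new generator to $\beta$. This representation has summands of ranks $2,1$, and its restriction to the boundary has summands of ranks $1,1,1$. So $H\neq K$, and
$$\dim P^K-\tfrac12\dim P^H=\Delta(1,1,1)=0.$$
Proposition \ref{persist} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
For $SU(2)$ this is contained in Theorem B. Every other simple, simply connected $G$ has a proper connected subgroup $G'$ of maximal rank with $\dim G'\geq\frac12\dim G$ \cite{BdS}. One can take the following, where $T$ denotes a circle.
$$\begin{array}{c|ccccccccc}
G&A_m&B_m&C_m&D_m&G_2&F_4&E_6&E_7&E_8\\ \hline
G'&A_{m-1}T&D_m&C_{m-1}A_1&D_{m-1}T&A_2&B_4&D_5T&E_6T&E_7A_1
\end{array}$$
Recall that a compact connected Lie group has a dense subgroup with two generators. For $g\geq2$, let $\sigma$ be a representation of the genus $g$ handlebody with dense image in $G'$. Then $K$ is the center of $G'$, and $\fg^K$ is the Lie algebra of $G'$ \cite{BdS}. By (\ref{euler}), $\dim P^K\geq\frac12\dim P$. For $g=1$ let $\sigma$ have dense image in a maximal torus, and for $g=0$ let it be trivial. In these two cases $P=P^K$.

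In all cases $K$ is larger than the center of $G$. Add two summands $S^1\times S^2$, extend $\sigma$ to a representation with dense image in $G$, and apply Proposition \ref{persist}.
\end{proof}

\section{Closing remarks}

Theorem B decides, for every $(N,g,n)$, whether generic perturbations are always regular. It also decides whether small regular perturbations always exist, with the one exception of $N=3$, $n=1$, $g\geq1$. There, generic perturbations can fail, but we do not know whether specially chosen ones always succeed.

Our results concern general position only, and we make no claim about the unobstructedness conjectures of \cite{HK}. They do constrain any extension of that program. In the range (\ref{range}), every traceless tangle supplies a closed immersed equivariant Lagrangian which preserves stabilizers. For $N\geq5$, a theory based on small holonomy perturbations has to allow irreducible representations which restrict to singular points of the boundary character variety. Theorem A gives the dimensions of the strata which they form.

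\end{document}
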